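\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\hh}{\mathsf{HH}}
\newcommand{\coho}{\mathsf{H}}
\newcommand{\pg}{\mathsf{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\T}{\otimes}
\newcommand{\ve}{\varepsilon}
\newcommand{\wG}{\widehat{\Gamma}}

\begin{document}

\title[Hochschild cohomology of Brauer graph algebras]{The Hochschild cohomology of Brauer graph algebras and its Gerstenhaber structure}
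\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute, in all degrees and over any field, the Hochschild cohomology of every Brauer graph algebra that is not a Brauer tree algebra. Outside two explicit families of graphs with at most one cycle, we also determine the cup product and the Gerstenhaber bracket. When all faces have perimeter at least three, the first cohomology embeds in the direct sum of an abelian Lie algebra and one truncated Witt algebra for each vertex, and we identify the image.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix a field $\kk$ of characteristic $p\ge0$ and a connected \textbf{Brauer graph} $\Gamma$. It is given by a finite set $H$ of half-edges, a permutation $\sigma$ of $H$, an involution $\iota$ of $H$ without fixed points, and a multiplicity $m_v\ge1$ for every $\sigma$-orbit $v$. The orbits of $\sigma$, $\iota$ and $\varphi:=\iota\sigma$ are the vertices, edges and faces of $\Gamma$. We denote these sets by $V$, $Q_0$ and $F$. The cardinality $|f|$ of a face is its \textbf{perimeter}.

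The quiver $Q$ has vertex set $Q_0$, and an arrow $a_h$ from the edge of $h$ to the edge of $\sigma h$ for each $h\in H$. We compose paths from left to right, write $e_h$ for the trivial path at the edge of $h$, and put
$$x_{h,l}:=a_ha_{\sigma h}\cdots a_{\sigma^{l-1}h},\qquad y_{h,l}:=a_ha_{\varphi h}\cdots a_{\varphi^{l-1}h},\qquad z_h:=x_{h,m_v|v|}\quad(h\in v).$$
The \textbf{Brauer graph algebra} of $\Gamma$ is
$$A:=\kk Q/\langle a_ha_{\varphi h},\ z_h-z_{\iota h}\mid h\in H\rangle .$$
This presentation keeps a redundant loop for each $v$ with $m_v|v|=1$.

The cycle with $m$ edges and constant multiplicity $N$ gives the algebra $A_N$ whose Hochschild cohomology ring was found by Snashall and Taillefer \cite{ST}. For $m\ge3$ and $p\nmid 2mN$, Meinel, Nguyen, Pauwels, Redondo and Solotar \cite{MNPRS} computed its Gerstenhaber bracket. Their main theorem embeds the Lie algebra $\hh^1(A_N)$ in $\kk\oplus\fa_{N-1}^{\oplus m}$. Here $\fa_q$ has basis $L_0,\dots,L_q$ and brackets $[L_s,L_r]=(r-s)L_{r+s}$, where $L_s=0$ for $s>q$.

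For general graphs, the earlier results known to us concern low degrees. The Lie algebra $\hh^1(A)$ was studied by Chaparro, Schroll and Solotar \cite{CSS} in multiplicity one, and its solvability by Rubio y Degrassi, Schroll and Solotar \cite{RSS}. Liu and Xing \cite{LX} gave a basis of it for arbitrary multiplicities, under a restriction on $p$, and studied its bracket in characteristic zero. Liu, Wang and Xing \cite{LWX} computed $\hh^2(A)$ for bipartite graphs in characteristic zero, and described the computation in all degrees as an open problem. Brauer tree algebras were treated in all degrees by Holm \cite{Ho}.

In this article we compute $\hh^n(A)$ for all $n$ and all remaining graphs. Call a vertex \textbf{exceptional} if $m_v>1$, so that a Brauer tree is a tree with at most one exceptional vertex. We put
$$\beta:=|Q_0|-|V|+1,\qquad M:=\sum_{v\in V}(m_v-1),\qquad \pi:=|\{v\in V\mid m_v=0\text{ in }\kk\}|.$$
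We call $\Gamma$ \textbf{small} if $\beta=0$ and there are at most two exceptional vertices, or if $\beta=1$ and there is at most one.

\begin{theorem*}
Let $\kk$ be any field and suppose that $\Gamma$ is not a Brauer tree.
\begin{enumerate}
\item If $\Gamma$ is bipartite or $p=2$, then
$$\sum_{n\ge0}\dim\hh^n(A)\,T^n=1+M+|Q_0|+\frac{(M+\beta+\max(\pi,1))\,T}{1-T}+\sum_{f\in F}\frac{T^{|f|-1}(1+T)}{(1-T)(1-T^{|f|})}.$$
In all other cases there is a similar formula in the same invariants.
\item If $\Gamma$ is not small, the Gerstenhaber algebra $\hh^\bullet(A)$ is the cohomology of a differential Gerstenhaber algebra with explicit generators and relations. If $p=2$ and some $m_v\equiv2\pmod4$, one family of products acquires an explicit extra term.
\item If all faces have perimeter at least $3$, there is an embedding of Lie algebras
$$\hh^1(A)\hookrightarrow\kk^\beta\oplus\bigoplus_{v\in V}\fa_{m_v-1},$$
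with $\kk^\beta$ abelian. If $\ell_v$ denotes the coefficient of $L_0$ in the summand indexed by $v$, the image is defined by the equations $m_v\ell_v=m_{v'}\ell_{v'}$ for $v,v'\in V$.
\end{enumerate}
\end{theorem*}

The full statements are Theorems~\ref{thm:series}, \ref{thm:gerst} and~\ref{thm:lie}. For a cycle, part (3) recovers the main theorem of \cite{MNPRS} and removes its hypothesis on $p$; the embedding becomes an isomorphism when $p\mid N$. We do not determine the full multiplicative structure for small graphs, and part (2) is false for some of them (Remark~\ref{rem:small}).

Our method is to write $A$ as the quotient of an infinite dimensional gentle algebra $\Lambda$ by one normal regular element, and to resolve this quotient with one exterior variable, as Tate \cite{Ta} does for commutative rings. The relation between $\Lambda$ and $A$, including the sign twist for non-bipartite graphs, appears in work of Gnedin \cite{Gn}. The Hochschild cohomology of $\Lambda$ is known from Chaparro, Schroll, Solotar and Su\'arez-\'Alvarez \cite{CSSS}; see also Bocklandt and van de Kreeke \cite{BK}. We rederive the part that we need. The main step is the passage from $\Lambda$ to $A$, through a spectral sequence that we control with the conjugacy classes of an orbifold group. This is a nonabelian version of the eigenvalue method of \cite{MNPRS}, and it is modelled on the decomposition for group algebras \cite{SW}.

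Section~\ref{sec:hh} fixes conventions. The resolution is built in Section~\ref{sec:res} and the decomposition by conjugacy classes in Section~\ref{sec:types}. We compute the first page of the spectral sequence in Section~\ref{sec:E1}. The three parts of the theorem are proved in Sections~\ref{sec:additive}, \ref{sec:gerst} and~\ref{sec:lie}.

\section{Hochschild cohomology of dg algebras}\label{sec:hh}

Let $(R,d)$ be a dg algebra concentrated in degrees $-1$ and $0$, and let $S$ be a subalgebra in degree $0$ that is a finite product of copies of $\kk$. We write $R_0$ for the graded algebra $R$ with zero differential. Let $C^{n,j}$ be the space of $S$-bimodule maps $(R/S)^{\T_Sn}\to R$ of degree $j$. Its elements have \textbf{arity} $n\ge0$, \textbf{internal degree} $j\ge-1$ and \textbf{degree} $n+j$. The \textbf{Hochschild cohomology} $\hh^\bullet(R)$ is the cohomology of $C=\bigoplus C^{n,j}$ under $\delta_0+[d,-]$, where $\delta_0$ is the Hochschild differential of $R_0$.

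Up to Koszul signs, the cup product of two cochains multiplies their values, and their bracket is the sum of all substitutions of one into the other. These operations make $\hh^\bullet(R)$ a Gerstenhaber algebra. We use the Poisson identity in the form
$$[X,YY']=[X,Y]Y'+(-1)^{(|X|-1)|Y|}Y[X,Y'].$$
Quasi-isomorphic dg algebras have isomorphic Gerstenhaber algebras \cite{FMT,Ke}.

Let $\mathsf F^j$ consist of the cochains of internal degree at least $j$. This filtration is finite in each degree, and internal degrees add under both operations. We obtain a convergent spectral sequence of Gerstenhaber algebras
\begin{equation}\label{eq:ss}
\pg_1=\hh^\bullet(R_0)\ \Longrightarrow\ \hh^\bullet(R),\qquad d_1=[d,-],
\end{equation}
in which $d_k$ raises the internal degree by $k$.

\section{A differential graded resolution for $A$}\label{sec:res}

\begin{notation}
From now on $\Gamma$ is not a Brauer tree. We call $\Gamma$ \textbf{untwisted} if it is bipartite or $p=2$, and \textbf{twisted} otherwise. We choose $\ve_h=\pm1\in\kk$ with $\ve_{\iota h}=-\ve_h$. In the untwisted case we take $\ve_h=\ve_v$ to depend only on the vertex $v$ containing $h$. We let $S$ be the span of the trivial paths, and put
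$$\Lambda:=\kk Q/\langle a_ha_{\varphi h}\mid h\in H\rangle,\qquad \Lambda^!:=\kk Q/\langle a_ha_{\sigma h}\mid h\in H\rangle,\qquad z:=\sum_{h\in H}\ve_hz_h\in\Lambda.$$
Finally $\nu_h:=\ve_h\ve_{\sigma h}$, and $\nu(x)$ is the product of the $\nu_h$ along a walk $x$ in $Q$.
\end{notation}

The trivial paths and the $x_{h,l}$ with $l\ge1$ form a basis of $\Lambda$. The same holds for $\Lambda^!$ with the $y_{h,l}$. Since $\nu_h=-\ve_h\ve_{\varphi h}$, the sign $\nu$ equals $1$ on each vertex cycle $x_{h,|v|}$ and $(-1)^{|f|}$ on each face cycle $y_{h,|f|}$.

Let $R=\Lambda\oplus\Lambda\xi$ be obtained from $\Lambda$ by adjoining an element $\xi$ of degree $-1$ that commutes with $S$, with
$$\xi^2=0,\qquad \xi a_h=\nu_ha_h\xi,\qquad d\xi=z.$$

\begin{lemma}
The dg algebra $R$ is well defined and quasi-isomorphic to $A$.
\end{lemma}
\begin{proof}
We have $za_h=\ve_hz_ha_h=\nu_ha_hz$ and $\xi z=z\xi$, so $d$ respects the relations. Moreover $\Lambda z$ is the two-sided ideal generated by the elements $e_hz=\ve_h(z_h-z_{\iota h})$, whence $\Lambda/\Lambda z=A$. These elements, one for each edge, and the elements $x_{h,l}z=\pm x_{h,l+m_v|v|}$ with $l\ge1$ are linearly independent. So $d$ is injective on $\Lambda\xi$.
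\end{proof}

We therefore identify $\hh^\bullet(A)$ with $\hh^\bullet(R)$. To find the first page of \eqref{eq:ss} we use two standard facts. An algebra with a quadratic Gr\"obner basis is Koszul \cite{Pr,GH}. For a Koszul algebra, restricting cochains from the bar construction to the Koszul dual coalgebra is a quasi-isomorphism of dg algebras; the target is the convolution algebra, with differential the commutator with the canonical twisting cochain \cite{Ne}.

The relations of $R_0$, with leading terms $a_ha_{\varphi h}$, $\xi^2$ and $\xi a_h$, form a Gr\"obner basis, because the normal words $x$ and $x\xi$ form a basis of $R_0$. The Koszul dual algebra is $\Lambda^![t]$. Its arrows have degree $1$, and $t$ has degree $2$, commutes with $S$, and satisfies $ta_h=\nu_ha_ht$.

Call $(x,y)$ a \textbf{pair} if $x$ and $y$ are parallel paths that are nonzero in $\Lambda$ and $\Lambda^!$ respectively. The convolution algebra is the subalgebra $K$ of the graded tensor product $R_0\T\Lambda^![t]$ with basis
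$$x\xi^i\T yt^q,\qquad (x,y)\text{ a pair},\quad i\in\{0,1\},\quad q\ge0.$$
This basis element has internal degree $q-i$, and its arity is $q$ plus the length of $y$. The differential is the graded commutator $[\omega+\eta,-]_K$, where
$$\omega=\sum_{h\in H}a_h\T a_h,\qquad\eta=\sum_{e\in Q_0}e\xi\T et.$$
Thus $\pg_1=\coho(K)$ as algebras. The operator $[\eta,-]_K$ kills the basis elements with $i=1$, and
\begin{equation}\label{eq:eta}
[\eta,x\T yt^q]_K=(\nu(x)\nu(y)-1)\;x\xi\T yt^{q+1}.
\end{equation}

\section{A decomposition by conjugacy classes}\label{sec:types}

\subsection{The orbifold group}
Let $G$ be the quotient of the fundamental group of the graph underlying $Q$ by the loops $z_h$. Every closed walk in $Q$ defines a conjugacy class of $G$. For $h\in v$, let $(v,s)$ be the class of $x_{h,s|v|}$; it depends only on $s$ modulo $m_v$. For $h\in f$, let $(f,r)$ be the class of $y_{h,r|f|}^{-1}$. The classes
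$$1,\qquad (v,s)\ \text{ for }0<s<m_v,\qquad (f,r)\ \text{ for }r\ge1$$
are called \textbf{standard}, and so are their elements.

\begin{lemma}\label{lem:group}
\begin{enumerate}
\item The standard classes listed above are pairwise distinct.
\item Suppose that $\Gamma$ is not small. Let $g,g'\ne1$ be such that $g$, $g'$ and $gg'$ are standard. Then their classes are either $(v,s)$, $(v,s')$, $(v,s+s')$ for one vertex $v$, or $(f,r)$, $(f,r')$, $(f,r+r')$ for one face $f$.
\end{enumerate}
\end{lemma}
\begin{proof}
Attach a disc to $Q$ along each vertex cycle and along the inverse of each face cycle. Every arrow lies on one disc of each kind, and the link of each vertex of $Q$ is a $4$-cycle. So we get a closed oriented surface. Puncture each face disc, and make the centre of the disc of $v$ a cone point of order $m_v$. The resulting orbifold has fundamental group $G$ and Euler characteristic
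$$\chi=1-\beta-\sum_v(1-1/m_v).$$
We have $\chi\le0$ because $\Gamma$ is not a Brauer tree, and $\chi<0$ if $\Gamma$ is not small.

If $\chi=0$ there are two cases. Either $G=\ZZ$, no vertex is exceptional, and the two faces give the two generators. Or $G=\ZZ/2*\ZZ/2$, the two exceptional vertices give the generators, and the only face gives their product. In both cases (1) is clear.

If $\chi<0$, the orbifold has a hyperbolic structure of finite area \cite[Chapter~13]{Th}, and $G$ is a Fuchsian group. The cone points and the punctures correspond to the orbits of elliptic and parabolic fixed points. The stabilizer of such a point is cyclic, generated by the corresponding loop. An element that conjugates one nontrivial element of a stabilizer to another must fix the point, and so commutes with both. This proves (1).

For (2), let $G'=\langle g,g'\rangle$. None of $g,g',gg'$ is hyperbolic. If $G'$ is cyclic, then $g$ and $g'$ lie in the same stabilizer and the claim follows. The only other elementary Fuchsian groups are infinite dihedral. In that case $g$ and $g'$ would be distinct involutions and $gg'$ would be hyperbolic.

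So suppose that $G'$ is not elementary, and that its quotient has genus $\gamma$, with $k$ cone points and cusps and $b$ funnels. Its Teichm\"uller space has dimension $6\gamma-6+2k+3b$. It consists of conjugacy classes of embeddings $G'\to\mathrm{PSL}_2(\mathbb R)$ that keep parabolic elements parabolic. Lifting the images of $g$ and $g'$ to $\mathrm{SL}_2(\mathbb R)$, we get only finitely many possible values for the traces of $g,g',gg'$. By Fricke's theorem these traces determine an irreducible pair up to conjugacy \cite{Go}. So the dimension is zero, $(\gamma,k,b)=(0,3,0)$, and $G'$ is a triangle group, possibly with cusps. A Fuchsian group containing a triangle group is a triangle group \cite[\S10.6]{Be}.

Hence our surface is a sphere, $\beta=|F|-1$, and there are exactly $3-|F|$ exceptional vertices. As $\Gamma$ is not small, $|F|=3$. The abelianization of $G$ is then $\ZZ^F/\ZZ(1,1,1)$, and the hypothesis gives $rf+r'f'-r''f''\in\ZZ(1,1,1)$ with $r,r'>0$ and $r''\ge0$. This vector has at most two positive coordinates and at most one negative coordinate. It is therefore zero, which is the claim.
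\end{proof}

\subsection{Types and weights}
Give $a_h$ the weight $w(a_h)=1/(m_v|v|)\in\mathbb Q$ for $h\in v$, and give $\xi$ the weight $1$. Then $d$ preserves weights. We write $w(f)$ for the weight of the cycle around a face $f$.

Use the basis of $R$ formed by the elements $x\xi^i$, and call $x$ the underlying path of $x\xi^i$. Every cochain is a possibly infinite linear combination of \textbf{elementary} cochains, which send one basis tensor $b_1\T\cdots\T b_n$ to a parallel basis element $b$ and the other basis tensors to zero. Let $x$ be the underlying path of $b$, and $y$ the concatenation of those of the $b_i$. The \textbf{type} of the elementary cochain is the class of $xy^{-1}$ in $G$, and its \textbf{weight} is $w(b)-\sum w(b_i)$.

\begin{lemma}\label{lem:types}
The space $\hh^\bullet(A)$ and the pages $\pg_k$, $k\ge1$, are the direct sums of their parts of fixed type and weight, and the $d_k$ preserve both. Weights add under products and brackets. Every type occurring in $XY$ or $[X,Y]$ contains a product of an element of the type of $X$ and an element of the type of $Y$.
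\end{lemma}
\begin{proof}
Multiplication in $R$ concatenates underlying paths, and $d$ inserts loops $z_h$, which are trivial in $G$. So projection onto a given type and weight commutes with $\delta_0$, with $[d,-]$ and with restriction to $K$. As $K$ is the direct sum of its parts, the inclusion into $C$ of the direct sum of the parts of $C$ is an isomorphism on $\pg_1$. It is then one on the later pages and on cohomology.

Take elementary cochains with paths $(x,y)$ and $(x',y')$. Their product has the loop
$$xx'(yy')^{-1}=x(x'y'^{-1})x^{-1}\cdot xy^{-1}.$$
Substituting the second into the first requires $y=y_1x'y_2$, and gives the loop
$$x(y_1y'y_2)^{-1}=xy^{-1}\cdot y_1(x'y'^{-1})y_1^{-1}.$$
In both cases the weights add.
\end{proof}

Consider a class on some page with standard type, weight $w$ and internal degree $j$. Its \textbf{excess} is $w+j+r\,w(f)$ if the type is $(f,r)$, and $w+j$ otherwise. This is well defined by Lemma~\ref{lem:group}(1), and $d_k$ raises it by $k$.

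\subsection{The bipartite double cover}\label{ss:cover}
Let $\Gamma$ be twisted. The sign $\nu$ is a character of $G$, and we call a type \textbf{even} or \textbf{odd} accordingly. Let $\wG$ have half-edges $H\times\{\pm1\}$, with
$$\sigma(h,s)=(\sigma h,s),\qquad\iota(h,s)=(\iota h,-s),\qquad\ve_{(h,s)}=s,$$
and with the multiplicities of $\Gamma$. It is connected and bipartite, and its invariants are $2\beta-1\ge1$, $2M$ and $2\pi$. So it is not a Brauer tree, and it is not small unless $\Gamma$ is. Its dg algebra $\widehat R$ has an involution $\tau$ given by $(h,s)\mapsto(h,-s)$ and $\xi\mapsto-\xi$.

The assignments $a_{(h,s)}\mapsto a_h$ and $e_{(h,s)}\xi\mapsto s\ve_he_h\xi$ define a covering of dg categories $\widehat R\to R$ with group $\langle\tau\rangle$. A closed walk lifts to a closed walk exactly when $\nu$ is $1$ on it. Sending an elementary cochain of even type to the sum of its two lifts therefore identifies the even part of $C$ with the $\tau$-invariant cochains of $\widehat R$. This respects the differentials, both operations, the internal degree and the weight. Standard types of $\wG$ go to standard types of $\Gamma$, with the same excess. Since $p\neq2$, the even part of \eqref{eq:ss} is the $\tau$-invariant part of the spectral sequence of $\wG$.

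\section{The Hochschild cohomology ring for $R_0$}\label{sec:E1}

\subsection{Special pairs}
The following pairs are called \textbf{special}:
$$\begin{array}{ccc}
(e_h,e_h),&(x_{h,l},e_h),&(e_h,y_{h,n}),\\[2pt]
(a_h,a_h),&(x_{h,l+1},a_h),&(a_h,y_{h,n+1}).
\end{array}$$
Here $l$ and $n$ are positive multiples of $|v|$ and $|f|$ respectively, for the vertex $v$ and the face $f$ containing $h$.

\begin{lemma}\label{lem:special}
Fix $i$ and $q$. The span of the $x\xi^i\T yt^q$, with differential $[\omega,-]_K$, is the direct sum of a subcomplex given by the special pairs and an acyclic subcomplex given by the other pairs.
\end{lemma}
\begin{proof}
The differential sends $(x,y)$ to a signed sum of its left extensions $(ax,ay)$ and its right extensions $(xb,yb)$, where $a,b$ are arrows for which these are pairs. No path of length two is nonzero in both $\Lambda$ and $\Lambda^!$. So a pair with a common first arrow has no left extension, and a pair with a common last arrow has no right extension. Call a pair reduced if it has neither a common first nor a common last arrow. Deleting a common first arrow and then a common last arrow, when present, turns any pair into a reduced pair, its core.

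The special pairs of the first row are reduced. Their extensions are the pairs of the second row, which have no extensions. Hence the special pairs span a subcomplex, and a pair is special if and only if its core is.

Let $(x,y)$ be reduced and not special. We claim that it has exactly one left extension and one right extension, and that $(axb,ayb)$ is a pair. If $x$ and $y$ are nontrivial, they begin with $a_h$ and $a_{\iota h}$ for some $h$, and both extend to the left by $a_{\sigma^{-1}h}$ only. The other end is similar, and the claim follows because the relations are quadratic. If $y$ is trivial, then $x=x_{h,l}$ with $\sigma^lh=\iota h$. Thus $a=a_{\sigma^{-1}h}$ and $b=a_{\iota h}$, and $ab\ne0$ in $\Lambda^!$. If $x$ is trivial, exchange $\sigma$ and $\varphi$.

The four pairs with core $(x,y)$ thus span a complex $\kk\to\kk^2\to\kk$ with all entries $\pm1$. Such a complex is acyclic.
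\end{proof}

\subsection{When $\Gamma$ is untwisted}
For any $\Gamma$, let $\fh=\coho^1(Q,\kk)$ be the cokernel of the coboundary map $\kk^{Q_0}\to\kk^H$. It has dimension $|Q_0|+1$. We write $\theta_\lambda$ for the class of $\lambda\in\kk^H$. The numbers $\lambda(v)=\sum_{h\in v}\lambda_h$ and $\lambda(f)=\sum_{h\in f}\lambda_h$ depend only on this class. Let $\theta_v$ and $\theta_f$ be the classes of the indicator functions of a chosen half-edge of $v$ and of $f$.

\begin{definition}
For untwisted $\Gamma$, let $\cG=\cG(\Gamma)$ be the graded commutative algebra generated by $\xi$ in degree $-1$, by $c_v$ $(v\in V)$ in degree $0$, by $\fh$ in degree $1$, by $t$ in degree $2$, and by $u_f$ $(f\in F)$ in degree $|f|$, subject to
\begin{gather*}
\xi^2=0,\qquad\theta_\lambda\theta_{\lambda'}=0,\qquad c_vu_f=0,\qquad c_vc_{v'}=0\ \ (v\ne v'),\qquad u_fu_{f'}=0\ \ (f\ne f'),\\
c_v\theta_\lambda=\lambda(v)c_v\theta_v,\qquad u_f\theta_\lambda=\lambda(f)u_f\theta_f.
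\end{gather*}
Write $z=\sum_v\ve_vc_v^{m_v}$. Let $\partial$ be the derivation of degree one that kills $c_v$, $u_f$ and $t$, with
$$\partial\xi=z,\qquad\partial\theta_\lambda=-\sum_v\ve_vm_v\lambda(v)\,c_v^{m_v}t.$$
\end{definition}

\begin{prop}\label{prop:untw}
Let $\Gamma$ be untwisted. Then $(\pg_1,d_1)\cong(\cG,\partial)$ as dg algebras, $\partial=[zt,-]$, and
$$[\theta_\lambda,c_v]=\lambda(v)c_v,\qquad[\theta_\lambda,u_f]=-\lambda(f)u_f,\qquad[t,\xi]=1.$$
Up to antisymmetry, all other brackets among $\xi,c_v,\theta_\lambda,t$ vanish. If $\Gamma$ is not small, the brackets of $u_f$ with $\xi,c_v,t,u_{f'}$ vanish as well.
\end{prop}
\begin{proof}
Here $\nu=1$, so \eqref{eq:eta} vanishes. Thus $K$ is the tensor product of its part $i=q=0$ with $\kk[t,\xi]/(\xi^2)$. By Lemma~\ref{lem:special}, it suffices to examine the special pairs in this part. The first column gives the complex $\kk^{Q_0}\to\kk^H$, with cohomology $\kk\oplus\fh$, where $\theta_\lambda=\sum\lambda_ha_h\T a_h$. In the other two columns the differential is
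\begin{align*}
\sum_{h\in v}b_h\,x_{h,l}\T e_h&\mapsto\sum_{h\in v}(b_{\sigma h}-b_h)\,x_{h,l+1}\T a_h,\\
\sum_{h\in f}b_h\,e_h\T y_{h,n}&\mapsto\sum_{h\in f}(b_{\varphi h}-b_h)\,a_h\T y_{h,n+1},
\end{align*}
since $(-1)^{|f|}=1$ in $\kk$. In each case the kernel consists of the constant vectors, and the sum of the coefficients identifies the cokernel with $\kk$. Put
$$c_v=\sum_{h\in v}x_{h,|v|}\T e_h,\qquad u_f=\sum_{h\in f}e_h\T y_{h,|f|}.$$
Then $\pg_1$ is free over $\kk[t,\xi]/(\xi^2)$ on $1$, a basis of $\fh$, and the classes $c_v^s$, $c_v^s\theta_v$, $u_f^r$, $u_f^r\theta_f$ with $r,s\ge1$.

The cocycle $c_vu_f$ involves no special pair, since no half-edge is fixed by both $\sigma$ and $\varphi$. So it is a coboundary. The last two relations of $\cG$ follow from the description of the cokernels, and the remaining ones hold in $K$. The monomials just listed span $\cG$, so $\cG\cong\pg_1$.

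The classes $c_v$ and $\xi$ are graded central elements of $R_0$. Up to signs, which we absorb in the generators, $\theta_\lambda$ is the derivation $a_h\mapsto\lambda_ha_h$, $\xi\mapsto0$, and $t$ is the derivation $\partial/\partial\xi$. This gives their brackets, and shows that $d$ has class $zt$. The operator $[\theta_\lambda,-]$ multiplies an elementary cochain by the value of $\lambda$ on its loop $xy^{-1}$, which gives $[\theta_\lambda,u_f]$. It follows that $d_1=\partial$ on $\xi,c_v,\theta_\lambda,t$.

By Lemma~\ref{lem:group}(1), the classes of type $(f,r)$ are spanned by the $u_f^r\theta_f^a\xi^it^q$ with $a,i\in\{0,1\}$. All of these have excess $0$, so $d_1u_f=0$. Those of internal degree $j$ have arity at least $r|f|+\max(j,0)$.

Now let $\Gamma$ not be small. By Lemmas~\ref{lem:group}(2) and~\ref{lem:types}, we have $[u_f,u_{f'}]=0$ for $f'\ne f$, and $[u_f,c_v]=0$ for $m_v>1$. The bracket $[u_f,u_f]$ has type $(f,2)$ and arity $2|f|-1$. The brackets $[u_f,\xi]$, and $[u_f,c_v]$ for $m_v=1$, have type $(f,1)$ and arity $|f|-1$. Finally $[u_f,t]$ has type $(f,1)$, arity $|f|$ and internal degree $1$. All of them vanish by the bound on the arity.
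\end{proof}

\subsection{When $\Gamma$ is twisted}
By Section~\ref{ss:cover}, the even part of $\pg_1$ is $\cG(\wG)^\tau$. Here $\tau$ acts on vertices, faces and $\fh$ by the deck transformation, and it changes the signs of $t$ and $\xi$. For a vertex $v$ or a face $f$ of $\Gamma$, let $c_v$ or $u_f$ be the sum of the corresponding generators above it. There is just one above a face of odd perimeter, and it has degree $2|f|$. In internal degree $0$, the algebra $\cG(\wG)^\tau$ is generated by these sums, by $\xi t$, and by the lifts of the $\theta_\lambda$ with $\lambda\in\kk^H$.

\begin{prop}\label{prop:tw}
Let $\Gamma$ be twisted. The odd part $\cO$ of $\pg_1$ lies in internal degree $-1$ and has excess $0$. It has the basis
$$u_f^ko_f,\quad u_f^k\theta_fo_f\qquad(|f|\text{ odd},\ k\ge0),$$
where $o_f$ has degree $|f|-1$ and type $(f,1)$. Products and brackets of $\cO$ with classes of nonzero internal degree vanish, and
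\begin{gather*}
\theta_\lambda o_f=\lambda(f)\theta_fo_f,\qquad c_vo_f=(\xi t)o_f=0,\qquad u_{f'}o_f=0\ \ (f'\ne f),\\
[\theta_\lambda,o_f]=-\lambda(f)o_f,\qquad[\xi t,o_f]=o_f.
\end{gather*}
If $\Gamma$ is not small, then $[c_v,o_f]=[u_{f'},o_f]=0$ for all $v$ and $f'$.
\end{prop}
\begin{proof}
By \eqref{eq:eta}, the odd part of $K$ in internal degree $j\ge0$ is the cone of an isomorphism. In internal degree $-1$ we apply Lemma~\ref{lem:special} with $i=1$ and $q=0$. The special pairs of odd type are those of the third column with $n$ odd. For them the differential is
$$\sum_{h\in f}b_h\ve_h\,e_h\xi\T y_{h,n}\mapsto\sum_{h\in f}(b_h-b_{\varphi h})\,\ve_{\varphi h}\,a_h\xi\T y_{h,n+1}.$$
Put $o_f=\sum_{h\in f}\ve_he_h\xi\T y_{h,|f|}$, and note that $u_f=\sum_{h\in f}e_h\T y_{h,2|f|}$. The basis and the displayed formulas now follow as in Proposition~\ref{prop:untw}, with $\xi t$ the derivation that kills the arrows and fixes $\xi$.

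A product or bracket of $\cO$ with a class of nonzero internal degree either has internal degree $-2$, or is odd with internal degree at least $0$. So it vanishes. For the last statement, Lemmas~\ref{lem:group}(2) and~\ref{lem:types} leave only $[c_v,o_f]$ with $m_v=1$, and $[u_f,o_f]$. These have type $(f,r)$ and arity $r|f|-1$, for $r=1$ and $r=3$ respectively. There is no such nonzero class.
\end{proof}

\section{The spaces $\hh^n(A)$}\label{sec:additive}

We write $\cH:=\pg_2$. By Section~\ref{sec:E1},
$$\cH=\begin{cases}\coho(\cG(\Gamma),\partial)&\text{if $\Gamma$ is untwisted},\\ \coho(\cG(\wG),\partial)^\tau\oplus\cO&\text{if $\Gamma$ is twisted}.\end{cases}$$
For untwisted $\Gamma$, define
\begin{gather*}
\fh_0:=\{\theta_\lambda\mid\lambda(v)=0\text{ for all }v\},\qquad
\ft:=\{\theta_\lambda+\mu\,\xi t\mid m_v\lambda(v)=\mu\text{ for all }v\},\\
L_{v,s}:=c_v^s(\theta_v+m_v\xi t)\qquad(s\ge1).
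\end{gather*}
Let $Z_q$ be the span of the $c_v^{m_v}t^q$, taken modulo $zt^q$ and, if $q\ge1$, also modulo those $c_v^{m_v}t^q$ with $m_v\ne0$ in $\kk$.

\begin{prop}\label{prop:basis}
For untwisted $\Gamma$, the space $\cH$ is the direct sum of the following spaces, where $q\ge0$, $0<s<m_v$, $r\ge1$ and $a,i\in\{0,1\}$.
$$\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|c|c|c|c|}\hline
&\text{degree}&\text{internal degree}&\text{type}&\text{excess}\\\hline\hline
\kk\,t^q&2q&q&1&0\\
\ft\,t^q&2q+1&q&1&0\\
\xi\fh_0\,t^q&2q&q-1&1&0\\
Z_q&2q&q&1&1\\\hline
\kk\,c_v^st^q&2q&q&(v,s)&s/m_v\\
\kk\,L_{v,s}t^q&2q+1&q&(v,s)&s/m_v\\\hline
\kk\,u_f^r\theta_f^a\xi^it^q&r|f|+a-i+2q&q-i&(f,r)&0\\\hline
\end{array}$$
In $\cH$ we have $c_v^s=0$ for $s>m_v$, and $L_{v,s}=0$ for $s\ge m_v$.
\end{prop}
\begin{proof}
The complex $\cG$ is the direct sum of the ideal generated by the $u_f$ and the subalgebra $\cG'$ generated by the other generators. On the ideal $\partial$ vanishes, which gives the last row.

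Let $I$ be the span of the $c_v^s\theta_v^at^q$ with $s\ge1$. For $X\in I$ we have $\partial(\xi X)\equiv zX$ modulo $\xi I$, and multiplication by $z$ is injective on $I$. So $J=\xi I\oplus\partial(\xi I)=\xi I\oplus zI$ is an acyclic subcomplex. The quotient $\cG'/J$ is free over $\kk[t]$ on $1$, $\xi$, bases of $\fh$ and $\xi\fh$, and the $c_v^s$ and $c_v^s\theta_v$ with $1\le s\le m_v$. The only nonzero differentials there are the $\kk[t]$-multiples of
$$\theta_\lambda t^q+\mu\,\xi t^{q+1}\mapsto\sum_v\ve_v(\mu-m_v\lambda(v))c_v^{m_v}t^{q+1},\qquad\xi\mapsto z,\qquad\xi\theta_\lambda\mapsto\sum_v\ve_v\lambda(v)c_v^{m_v}\theta_v.$$
The map $\fh\to\kk^V$, $\theta_\lambda\mapsto(\lambda(v))_v$, is onto, because the vertices are disjoint subsets of $H$. Taking kernels and cokernels gives the first six rows and the last statement. All the listed elements are already cocycles in $\cG'$.
\end{proof}

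\begin{thm}\label{thm:series}
Let $\Gamma$ be any Brauer graph other than a Brauer tree. Then \eqref{eq:ss} degenerates at $\pg_2=\cH$, and
$$\sum_{n\ge0}\dim\hh^n(A)\,T^n=1+M+|Q_0|+\sum_{n\ge1}(M+\beta+\pi+\kappa_n)T^n+\sum_{f\in F}P_{|f|}(T).$$
Here, with $\vartheta=\min(\pi,1)$, we have $\kappa_n=1-\vartheta$ if $\Gamma$ is untwisted, and
$$\kappa_n=0,\ \ 1-\vartheta,\ \ -\vartheta,\ \ -1\qquad\text{for }n\equiv0,1,2,3\pmod4$$
if $\Gamma$ is twisted. The contribution of a face of perimeter $l$ is
$$P_l(T)=\begin{cases}\dfrac{T^{l-1}(1+T)}{(1-T)(1-T^l)}&\text{if $l$ is even or $p=2$},\\[12pt]
\dfrac{T^{l-1}(1+T)}{1-T^{2l}}+\dfrac{T^{2l}(1+T)^2}{(1-T^{2l})(1-T^4)}&\text{otherwise}.\end{cases}$$
\end{thm}
\begin{proof}
By Propositions~\ref{prop:tw} and~\ref{prop:basis}, all excesses on $\pg_2$ lie between $0$ and $1$. Since $d_k$ raises the excess by $k$, it vanishes for $k\ge2$.

Let $\Gamma$ be untwisted. We have $\dim\fh_0=\beta$, $\dim Z_0=|V|-1$, and $\dim Z_q=\pi-\vartheta$ for $q\ge1$. The exact sequence
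\begin{equation}\label{eq:t}
0\to\ft\to\fh\oplus\kk\,\xi t\to\bigoplus_v\kk\,c_v^{m_v}t\to Z_1\to0
\end{equation}
gives $\dim\ft=\beta+1+\pi-\vartheta$. The last row of the table contributes $T^l(1+T)(1+T^{-1})/((1-T^l)(1-T^2))=P_l(T)$ for a face of perimeter $l$. The formula follows.

Let $\Gamma$ be twisted, and consider the table for $\wG$. For a space with an action of $\tau$, call signature the dimension of the invariants minus that of the anti-invariants. It is additive in exact sequences. Since $\tau$ acts freely on vertices, edges and half-edges, $\fh$ and $\fh_0$ have signature $1$, and the fifth and sixth rows have signature $0$. Since $\tau z=-z$, the signature of $Z_q$ is $1$ for $q=0$ and $(-1)^q\vartheta$ for $q\ge1$. By \eqref{eq:t}, that of $\ft$ is $2-\vartheta$.

So in degree $0$ the first six rows have dimension $1+2M+2|Q_0|$ and signature $1$. In degree $n\ge1$ they have dimension $2(M+\beta+\pi)-\vartheta$. Their signature is $(-1)^q\vartheta$ for $n=2q$, and $(-1)^q(2-\vartheta)$ for $n=2q+1$. This gives the constant term and the $\kappa_n$.

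A face of even perimeter has two lifts, which $\tau$ exchanges. A face of odd perimeter $l$ has one lift, of perimeter $2l$. Its invariant monomials are those with $i+q$ even, and they give the second summand of $P_l$. The first summand comes from $\cO$.
\end{proof}

\begin{rem}
For bipartite $\Gamma$ and $p=0$, the coefficient of $T^2$ is $1+M+\beta$ plus twice the number of faces of perimeter $2$. This agrees with \cite{LWX}. For a single loop of multiplicity one, $A$ is the tensor square of $\kk[X]/(X^2)$. The theorem gives $\dim\hh^n(A)=4n+4$ if $p=2$, and $n+3$ for $n\ge1$ if $p\ne2$, as does the K\"unneth formula.
\end{rem}

\section{Cup products and Gerstenhaber brackets on $\hh^\bullet(A)$}\label{sec:gerst}

If $\Gamma$ is not small, Propositions~\ref{prop:untw} and~\ref{prop:tw} and the Poisson identity give every product and bracket on $\pg_1$, and hence on $\cH$. By Theorem~\ref{thm:series}, $\cH$ is the associated graded of $\hh^\bullet(A)$. We now solve the extension problem.

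\begin{thm}\label{thm:gerst}
Suppose that $\Gamma$ is not small. If $p\ne2$, there is an isomorphism of Gerstenhaber algebras $\Phi:\cH\to\hh^\bullet(A)$.

If $p=2$, there is an isomorphism of graded Lie algebras $\Phi$ that also preserves all products between the spaces of Proposition~\ref{prop:basis}, with one exception. For $X=\theta_\lambda+\mu\xi t$ and $X'=\theta_{\lambda'}+\mu'\xi t$ in $\ft$,
\begin{equation}\label{eq:corr}
\Phi(Xt^q)\,\Phi(X't^{q'})=\Phi\Big(XX't^{q+q'}+\sum_{m_v\equiv2\ (\mathrm{mod}\ 4)}\lambda(v)\lambda'(v)\,c_v^{m_v}t^{q+q'+1}\Big).
\end{equation}
\end{thm}
\begin{proof}
We treat untwisted graphs first.

\emph{Step 1: the map $\Phi$.} Fix a type, a weight and a degree. By Proposition~\ref{prop:basis}, the corresponding part of $\cH$ lies in a single internal degree, unless it is $\xi\fh_0t^q\oplus Z_q$. In the first case it is canonically isomorphic to the corresponding part of $\hh^\bullet(A)$, and this defines $\Phi$. In the second case $Z_q$ is the last step of the filtration, so it embeds canonically. We choose any linear lift $\Phi$ of $\xi\fh_0$ of type $1$ and weight $1$, and put $\Phi(Yt^q)=\Phi(Y)\Phi(t)^q$ for $Y\in\xi\fh_0$. Then $\Phi(X)$ has leading term $X$ for every $X$ in the table, so $\Phi$ is bijective.

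\emph{Step 2: reduction to two cases.} Let $X$ and $Y$ be classes from the table, of internal degrees $j$ and $j'$. The errors
$$\Phi(X)\Phi(Y)-\Phi(XY)\qquad\text{and}\qquad[\Phi(X),\Phi(Y)]-\Phi([X,Y])$$
lie in $\mathsf F^{j+j'+1}$. Only standard types occur in $\hh^\bullet(A)$. By Lemmas~\ref{lem:group}(2) and~\ref{lem:types}, the weights add, and so do the terms $r\,w(f)$ in the definition of the excess. So each error is a sum of classes $\Phi(W)$ in which the excess of $W$ is at least one more than the sum of the excesses of $X$ and $Y$. This forces $W\in Z_q$ for some $q$, and forces $X$ and $Y$ to have excess $0$. Neither can have a face type, since $W$ would then have one. Thus $X$ and $Y$ lie in the first three rows.

The degree plus twice the weight equals $0,1,2$ on these rows, and equals $2$ on $Z_q$. It is additive under products, and a bracket lowers the sum by one. Together with Step 1, this shows that $\Phi(Xt^q)=\Phi(X)\Phi(t)^q$ for all $X$. It also shows that the only cases left are the products of $\ft$ with $\ft$, and the brackets of $\ft\,t^q$ with $\xi\fh_0t^{q'}$.

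\emph{Step 3: products in $\ft$.} If $\pi=0$, then $Z_1=0$ and there is no error. If $\pi>0$, then $\mu=0$ on all of $\ft$. So let $\theta_\lambda,\theta_{\lambda'}\in\ft$. These derivations commute with $d$, and they represent their images under $\Phi$. Define a cochain $\psi$ of arity one by
$$\psi(a_{h_1}\cdots a_{h_l}\xi^i)=\Big(\sum_{k<k'}\lambda_{h_k}\lambda'_{h_{k'}}\Big)a_{h_1}\cdots a_{h_l}\xi^i.$$
Then $\psi(bb')-\psi(b)b'-b\psi(b')=\theta_\lambda(b)\theta_{\lambda'}(b')$. Hence the cup product is cohomologous to $\pm[d,\psi]$. This cocycle has arity one and internal degree one, so it is a derivation that kills $\Lambda$. It sends $\xi$ to $\pm\psi(z)$, which must therefore be central in $\Lambda$. So $\psi(z_h)=\rho_vz_h$ with $\rho_v$ depending only on the vertex $v$ containing $h$, and
$$\Phi(\theta_\lambda)\Phi(\theta_{\lambda'})=\pm\Phi\Big(\sum_v\ve_v\rho_vc_v^{m_v}t\Big).$$
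The terms with $m_v\ne0$ in $\kk$ vanish in $Z_1$. For the other terms, recall that $z_h$ consists of $m_v$ copies of one cycle. The positions $k<k'$ lying in the same copy contribute a multiple of $m_v$, which is zero. Therefore $\rho_v=\binom{m_v}{2}\lambda(v)\lambda'(v)$. When $p\mid m_v$, this binomial coefficient is nonzero in $\kk$ only for $p=2$ and $m_v\equiv2\pmod4$. So there is no error for $p\ne2$, and \eqref{eq:corr} holds for $p=2$.

\emph{Step 4: the remaining brackets.} Let $X=\theta_\lambda+\mu\xi t\in\ft$ and $Y=\xi\theta$ with $\theta\in\fh_0$. Then $[X,Y]=\mu Y$. The derivation $X$ multiplies $\xi$ and every $z_h$ by $\mu$. So it commutes with $d$ and represents $\Phi(X)$. The isomorphism from $\hh^0(R)$ to the centre of $A$ sends a cocycle to the image of its component of arity zero. For $\Phi(Y)$ this component has weight $1$, so it is a combination of the $z_h$. Hence $[\Phi(X),\Phi(Y)]=\mu\Phi(Y)$.

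By the Poisson identity, $[Xt^q,Yt^{q'}]$ is a combination of $[X,Y]$, $[X,t]Y$ and $X[t,Y]$, multiplied by powers of $t$. All the operations occurring here are preserved by $\Phi$. For the last product, note that $[t,Y]=\theta$ lies in $\fh_0$, so the extra term in \eqref{eq:corr} vanishes. This completes the untwisted case.

\emph{Step 5: twisted graphs.} Apply the above to $\wG$, choosing the lift in Step 1 to be $\tau$-equivariant. Taking invariants gives an isomorphism of Gerstenhaber algebras on the even parts. On $\cO$, which lies in one internal degree, $\Phi$ is canonical. If one factor lies in $\cO$, the first paragraph of Step 2 applies to $\Gamma$ and shows that an error would have a face type and excess at least $1$. There is no such class.
\end{proof}

\begin{rem}\label{rem:small}
Some restriction on $\Gamma$ is necessary. For a single loop of multiplicity one and $p=2$, the K\"unneth formula shows that $\hh^\bullet(A)$ modulo nilpotents is a polynomial ring in two variables. In $\cH$, on the other hand, the two faces give non-nilpotent classes whose product is zero.
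\end{rem}

\section{The Lie algebra $\hh^1(A)$ and its action on $\hh^n(A)$}\label{sec:lie}

\subsection{The bracket in degree one}
The next result also covers small graphs.

\begin{thm}\label{thm:lie}
Suppose that $\Gamma$ is not a Brauer tree and that all faces have perimeter at least $3$. Then $\hh^1(A)$ is isomorphic to the Lie subalgebra of
$$\kk^\beta\oplus\bigoplus_{v\in V}\fa_{m_v-1}(v)$$
on which $m_v$ times the coefficient of $L_0(v)$ is independent of $v$. Here $\kk^\beta$ is abelian, and $\fa_{m_v-1}(v)$ is a copy of $\fa_{m_v-1}$ with basis $L_s(v)$.
\end{thm}
\begin{proof}
A class of type $(f,r)$ has degree at least $|f|-1\ge2$. So $\cH^1$ lies in internal degree $0$, and $\hh^1(A)\cong\cH^1$ as Lie algebras.

Let $\Gamma$ be untwisted. Then $\cH^1$ is the direct sum of $\ft$ and the span of the $L_{v,s}$ with $0<s<m_v$. The derivations $\theta_\lambda$ and $\xi t$ commute with each other. The derivation $\theta_v+m_v\xi t$ fixes $c_v$ and kills $c_{v'}$ for $v'\ne v$. Hence
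$$[\ft,\ft]=0,\qquad[\theta_\lambda+\mu\xi t,L_{v,s}]=s\lambda(v)L_{v,s},\qquad[L_{v,s},L_{v',r}]=\delta_{v,v'}(r-s)L_{v,r+s}.$$
Choose a linear projection $\varpi:\fh\to\fh_0\cong\kk^\beta$. By these formulas,
$$\theta_\lambda+\mu\xi t\ \mapsto\ \varpi(\theta_\lambda)+\sum_v\lambda(v)L_0(v),\qquad L_{v,s}\ \mapsto\ L_s(v)$$
is a homomorphism. The map $\theta_\lambda\mapsto(\varpi(\theta_\lambda),(\lambda(v))_v)$ is a bijection from $\fh$ to $\fh_0\oplus\kk^V$, and on $\ft$ the scalar $\mu$ is determined by $\lambda$. So the homomorphism is injective, and the definition of $\ft$ gives its image.

If $\Gamma$ is twisted, apply this to $\wG$ with an equivariant $\varpi$, and take invariants. The invariant part of $\fh_0$ has dimension $\beta$, by the proof of Theorem~\ref{thm:series}.
\end{proof}

\begin{rem}
For $A_N$ with $m\ge3$ we have $\beta=1$ and two faces of perimeter $m$. If $p\nmid N$, the copies of $\fa_{N-1}$ share their coefficient of $L_0$. This is the description in \cite{MNPRS}, which thus also holds for $p\mid2m$. If $p\mid N$, the condition is empty, and
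$$\hh^1(A_N)\cong\kk\oplus\fa_{N-1}^{\oplus m}.$$
For $N\ge2$ the graph is not small, so Theorem~\ref{thm:gerst} gives the whole Gerstenhaber algebra of $A_N$ in every characteristic.
\end{rem}

\begin{rem}
If $\Gamma$ is not small, Theorem~\ref{thm:gerst} also covers faces of perimeter at most $2$. Each of them adds an ideal to the Lie algebra of Theorem~\ref{thm:lie}, and these ideals commute with each other and with the $L_{v,s}$. The ideal is one-dimensional unless $|f|=1$ and $p=2$. In that case it is the Heisenberg algebra on $u_f$, $u_f\theta_f\xi$ and $u_f^2\xi$. In particular, $\hh^1(A)$ is solvable over every field when $\Gamma$ is not small.
\end{rem}

\subsection{The action in degree $n$}
We finish with the analogue of the tables of brackets in \cite{MNPRS}. For twisted graphs one takes $\tau$-invariants and adds the formulas of Proposition~\ref{prop:tw}.

\begin{prop}
Let $\Gamma$ be untwisted and not small, and identify $\hh^\bullet(A)$ with $\cH$ through $\Phi$. An element $X=\theta_\lambda+\mu\xi t$ of $\ft$ acts diagonally. On a monomial of internal degree $j$ containing $c_v^s$ and $u_f^r$, where $r,s\ge0$, its eigenvalue is $s\lambda(v)-r\lambda(f)-j\mu$. Moreover
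\begin{align*}
[L_{v,s},c_v^rt^q]&=(r-qm_v)\,c_v^{r+s}t^q&&(r\ge0),\\
[L_{v,s},L_{v,r}t^q]&=(r-s-qm_v)\,L_{v,r+s}t^q&&(r\ge1),\\
[L_{v,s},Xt^q]&=-(s+qm_v)\lambda(v)\,L_{v,s}t^q.
\end{align*}
The element $L_{v,s}$ acts by zero on $\xi\fh_0t^q$, on the classes of the other vertices, and on the classes of face type.
\end{prop}
\begin{proof}
Compute in $\cG$ with Proposition~\ref{prop:untw} and the Poisson identity. The operator $[\xi t,-]$ is multiplication by $-j$ in internal degree $j$, which gives the eigenvalues. We also get $[L_{v,s},c_v]=c_v^{s+1}$ and $[L_{v,s},t]=-m_vc_v^st$. These identities, the brackets in the proof of Theorem~\ref{thm:lie}, and the relation $c_v^sX=\lambda(v)L_{v,s}$ give the three formulas. In the remaining cases every term contains one of the products $c_v\fh_0$, $c_vc_{v'}$ or $c_vu_f$, all of which vanish.
\end{proof}

\end{document}
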